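\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Scal}{\operatorname{Scal}}

\title[Inverse scattering for the cubic Klein--Gordon equation]{Inverse scattering for the cubic Klein--Gordon equation on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
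\begin{abstract}
We study inverse scattering for the Klein--Gordon equation in dimension $1+3$, with a time-dependent metric and a nowhere vanishing cubic coupling. For positive mass and Schwartz perturbations of Minkowski space, the small data scattering operator determines the metric, the potential and the coupling up to the conformal gauge. If the coupling decays fast enough, the scattering amplitude gives the same conclusion on every globally hyperbolic spacetime, whatever its geometry at infinity. The proof uses interactions of Gaussian beams to create sources in the interior.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a connected, time-oriented, globally hyperbolic spacetime of dimension $1+3$, with the sign convention $(-,+,+,+)$. We study the cubic Klein--Gordon equation
\begin{equation}\label{maineq}
Pu=au^3,\qquad P=\square_g+q,
\end{equation}
where $q,a\in C^\infty(M)$ are real and $a$ has no zeros. This equation is conformally covariant. We call two systems $(M_j,g_j,q_j,a_j)$, $j=1,2$, \emph{gauge equivalent} if there are a diffeomorphism $\Phi\colon M_1\to M_2$ preserving the time orientation and a positive $\Omega\in C^\infty(M_1)$ with
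\begin{equation}\label{gauge}
\Phi^*g_2=\Omega^2g_1,\qquad \Phi^*a_2=a_1,\qquad
\Phi^*\bigl(q_2+\tfrac16\Scal_{g_2}\bigr)=\Omega^{-2}\bigl(q_1+\tfrac16\Scal_{g_1}\bigr).
\end{equation}
Then $u$ solves the second equation exactly when $\Omega\Phi^*u$ solves the first. Our question is whether the scattering of small waves determines the system up to gauge equivalence.

The basic example is $M=\R_t\times\R^3_{x'}$, with Minkowski metric $\eta$, a mass $m>0$, and
\begin{equation}\label{flat}
g-\eta\text{ and }q+m^2\text{ Schwartz on }\R^{1+3},\qquad \mathrm dt\text{ timelike},\qquad a\text{ bounded}.
\end{equation}
No smallness is imposed on $g-\eta$, and $a$ may be constant. For small $\phi_-\in H^{1/2}\times H^{-1/2}(\R^3)$, equation \eqref{maineq} has a solution which is asymptotic, as $t\to-\infty$, to the free wave of mass $m$ with Cauchy data $\phi_-$. As $t\to+\infty$ it is asymptotic to a free wave with Cauchy data $\phi_+$. The scattering operator is
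\[
S\phi_-=\phi_+.
\]

The inverse problem for $S$ goes back to Morawetz and Strauss \cite{MS}. Potentials and nonlinearities have been recovered when the metric is flat; see \cite{Weder,Sasaki}, and \cite{SUW} for the wave equation. Kurylev, Lassas and Uhlmann \cite{KLU} showed that higher order linearization recovers the conformal class of a time-dependent metric from local measurements; see also \cite{LUW,FLO}. We will use this method together with Gaussian beams and integral identities for products of linear waves, as in Feizmohammadi--Oksanen \cite{FO2} and Hintz--Uhlmann--Zhai \cite{HUZ}.

The closest earlier results recover the metric from the scattering of \emph{massless} waves. Alexakis, Isozaki, Lassas and Tyni \cite{AILT} treat nonlinearities $au^k$ with $k\geq4$ and Schwartz $a$, on spacetimes with an end that is Minkowskian to infinite order. As they point out, such ends have zero ADM energy. Hintz, S\'a Barreto, Uhlmann and Zhang \cite{HSUZ} allow general analytic nonlinearities, on nontrapping spacetimes whose compactified metric is smooth up to null and timelike infinity. Both papers place the data on a smooth conformal boundary. A mass term becomes singular on that boundary, and massive waves have their asymptotic data at timelike infinity; see \cite{Molodyk} for the direct problem. To our knowledge, the recovery of the metric has remained open for positive mass, and also for spacetimes without a smooth conformal boundary. We treat both cases.

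\begin{theorem}\label{thmflat}
Consider two systems satisfying \eqref{flat} with the same $m>0$. If $S_1=S_2$ near $0$ in $H^{1/2}\times H^{-1/2}$, then they are gauge equivalent. In particular, if $q_j=-m^2-\frac16\Scal_{g_j}$, then $g_1$ and $g_2$ are isometric.
\end{theorem}

On a general spacetime, incoming and outgoing states are solutions of the linear equation. Let $Q_+$ and $Q_-$ be the retarded and advanced inverses of $P$ (see \cite{BGP}), and put
\[
\mathrm d\mu=|a|\dd V_g,\qquad Gh=Q_+(ah),\qquad G^*h=Q_-(ah),\qquad E=G-G^*.
\]
Suppose that $G\colon L^{4/3}(\mu)\to L^4(\mu)$ is bounded. Let $X$ be the closure in $L^4(\mu)$ of $E\,C_c^\infty(M;\R)$, the space of smooth real solutions of $Pf=0$ with compactly supported Cauchy data. A small incoming state $f\in X$ determines a solution $u=u(f)$ of \eqref{maineq} by
\begin{equation}\label{duhamel}
u=f+Gu^3.
\end{equation}
Its outgoing state is $u-G^*u^3=f+Eu^3$. By Green's formula, the symplectic product of the scattered wave $Eu^3$ with $v\in X$ is the \emph{scattering amplitude}
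\[
\cA(v,f)=\int_M a\,v\,u(f)^3\dd V_g.
\]
Besides the boundedness of $G$ we need two integrability conditions at infinity. The three conditions form Assumption~\ref{ass} in Section~\ref{wellposed}.

\begin{theorem}\label{thmgeneral}
\begin{enumerate}
\item For every $(M,g,q)$ there is a positive continuous function $w$ such that Assumption~\ref{ass} holds whenever $a/w$ is bounded.
\item Consider two systems satisfying Assumption~\ref{ass}. Let $T$ be a linear bijection between dense subspaces of $X_1$ and $X_2$ such that, for all $v,f$ in its domain,
\[
\cA_2(Tv,\epsilon Tf)=\cA_1(v,\epsilon f)\quad\text{for all sufficiently small }\epsilon.
\]
Then the systems are gauge equivalent, and $\Phi^*(Tf)=\pm\Omega^{-1}f$ with a fixed sign.
\end{enumerate}
\end{theorem}

There is no hypothesis on topology, completeness, trapping or conjugate points. The map $T$ is arbitrary, so it does not matter how the asymptotic states are labeled.

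The proof starts from the third order linearization, which shows that $T$ is an $L^4$ isometry. We then enlarge its domain. Three high frequency waves whose averaged product tends to a function $h$ act on every other wave like an external source $h$, and this allows us to extend $T$ to $Gh$. By repeating the step with Gaussian beams we reach all sources. Thus $T$ extends to an isometry between the full $L^4$ spaces. Such a map is a weighted composition operator, and we show that it preserves causality. The use of fast oscillations to produce new forces is familiar from control theory \cite{AS}. Arendt \cite{Arendt} recovered Euclidean domains from disjointness preserving intertwiners in a similar spirit.

Section~\ref{wellposed} treats the direct problem, proves Theorem~\ref{thmgeneral}(1), and reduces Theorem~\ref{thmflat} to Theorem~\ref{thmgeneral}(2). The extension step is in Section~\ref{interaction} and the beams are in Section~\ref{beams}. The proof is completed in Section~\ref{recovery}, and Section~\ref{discussion} comments on the hypotheses.

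\section{Well-posedness for small scattering data}\label{wellposed}

\subsection{Notations and preliminaries}
Fix a smooth time function $t\colon M\to\R$ with timelike gradient whose level sets are Cauchy surfaces \cite{BS}. Under \eqref{flat} we use the time coordinate. Put $M_\tau=\{|t|<\tau\}$. We write $L^p=L^p(\mu)$, with norm $\|\cdot\|_p$ and bilinear pairing $\la u,v\ra=\int uv\dd\mu$. Since $a$ has constant sign, $G^*$ is the transpose of $G$.

We use the local Strichartz estimate \cite{Kapitanski,Tataru}: on a bounded time interval, the spacetime $L^4$ norm of a solution of $Pu=0$ is bounded by the $H^{1/2}\times H^{-1/2}$ norm of its Cauchy data. This holds locally in space, and globally in space under \eqref{flat}. By duality and the Christ--Kiselev lemma \cite{CK}, an estimate of this kind implies the corresponding $L^{4/3}\to L^4$ estimate for $Q_\pm$.

Let $\cN$ be the five-dimensional manifold of inextendible null geodesics, affinely parametrized so that $t(\gamma(0))=0$ and $(t\circ\gamma)'(0)=1$. Fix a smooth positive density $\mathrm d\gamma$ on $\cN$. For a function $k(\gamma,s)$, define a function $L^*k$ on $M$ by
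\[
\int_M z\,L^*k\dd V_g=\iint z(\gamma(s))\,k(\gamma,s)\dd s\dd\gamma,\qquad z\in C_c(M).
\]
Thus $L^*k(x)$ is the integral of $k$ over the sphere of null directions at $x$, against a smooth positive density.

\textbf{Fermi coordinates.} Given $\gamma\in\cN$, choose orthonormal vectors $e_1,e_2$ at $\gamma(0)$, tangent to $\{t=0\}$ and orthogonal to $\dot\gamma$. Let $e_0$ be the null vector orthogonal to them with $g(e_0,\dot\gamma)=1$. After parallel transport, $\exp_{\gamma(s)}(ve_0+y^1e_1+y^2e_2)$ defines coordinates $(s,v,y)$ near any compact segment of $\gamma$. The metric agrees with $2\,\mathrm ds\,\mathrm dv+|\mathrm dy|^2$ to first order along $\gamma$, and
\[
g_{ss}=-\kappa(s)y\cdot y+O(|v||y|+v^2+|y|^3)
\]
for a real symmetric matrix $\kappa$. Substitute $(s,v/\lambda,y/\sqrt\lambda)$ for $(s,v,y)$. In these \emph{rescaled coordinates}, $\lambda g$ converges in $C^\infty_{\rm loc}$, as $\lambda\to\infty$, to the Penrose limit \cite{Penrose,BFW}
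\[
g_\gamma=2\,\mathrm ds\,\mathrm dv+|\mathrm dy|^2-(\kappa y\cdot y)\,\mathrm ds^2,\qquad
\square_\gamma=2\partial_s\partial_v+\Delta_y+(\kappa y\cdot y)\partial_v^2.
\]
By Taylor's formula, the coefficients of $\lambda^{-1}P-\square_\gamma$ are bounded by $\lambda^{-1/2}$ times a polynomial in $(v,y)$, locally uniformly in $(\gamma,s)$.

For $p=(c,J_0,J_1)\in\R^5$, solve $J''+\kappa J=0$ with $J(0)=J_0$, $J'(0)=J_1$. Substitution shows that
\[
\iota_p(s,v,y)=\bigl(s,\ v+c-J'\cdot y-\tfrac12J\cdot J',\ y+J\bigr)
\]
is an isometry of $g_\gamma$. Since Wronskians are constant, $\iota_p\iota_{p'}=\iota_{pp'}$ for a product on $\R^5$ which does not depend on $\gamma$. The curves $\ell_p(s)=\iota_p(s,0,0)$ are null geodesics of $g_\gamma$.

Let $\gamma_{\lambda,p}\in\cN$ be the geodesic near $\gamma$ which, in rescaled coordinates, has the same position and the same $\mathrm dy/\mathrm ds$ at $s=0$ as $\ell_p$. By smooth dependence for the geodesic equation,
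\begin{equation}\label{geoconv}
\gamma_{\lambda,p}(s)\to\ell_p(s)\quad\text{in rescaled coordinates, in }C^\infty_{\rm loc}\text{ with respect to }(p,s),
\end{equation}
locally uniformly in $\gamma$. The geodesic $\gamma_{\lambda,p}$ depends only on $(c/\lambda,J_0/\sqrt\lambda,J_1/\sqrt\lambda)$, and these are coordinates on $\cN$ centered at $\gamma$. Hence the neighborhood
\[
\cB_r(\gamma)=\{\gamma_{r^{-2},p}:|p|\leq1\}
\]
has measure $O(r^6)$. On a compact segment, its members stay in a tube $|v|\lesssim r^2$, $|y|\lesssim r$, with directions within $O(r)$ of $\partial_s$. There $L^*1_{\cB_r}$ is $O(r^2)$ and is supported in a set of volume $O(r^4)$. So for $K\subset M$ compact and $\gamma$ in a compact set,
\begin{equation}\label{localtube}
\|L^*1_{\cB_r(\gamma)}\|_{L^2(K,\mathrm dV_g)}\lesssim r^4.
\end{equation}

\subsection{Estimates at infinity}
\begin{assumption}\label{ass}
\begin{enumerate}
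\item[(A1)] $G$ extends to a bounded operator $L^{4/3}\to L^4$.
\item[(A2)] For each compact $K\subset M$ there is $\omega_K\in L^4$ such that
\[
|Eh(x)|\leq\omega_K(x)\|h\|_{L^2}^{1/2}\|h\|_{H^1}^{1/2},\qquad h\in C_c^\infty(K),\quad x\in M.
\]
\item[(A3)] $\|L^*1_{\cB_r(\gamma)}\|_2\lesssim r^4$ for small $r$, locally uniformly in $\gamma\in\cN$.
\end{enumerate}
\end{assumption}

Choose $r_0$ with $24r_0^2\|G\|\leq1$. By the contraction principle, for every complex $f\in L^4$ with $\|f\|_4<r_0$, equation \eqref{duhamel} has a unique solution with $\|u\|_4\leq2r_0$. Here $f$ need not solve the linear equation. The solution is holomorphic in $f$, and
\begin{equation}\label{expansion}
N(f):=u(f)^3=f^3+3f^2Gf^3+O(\|f\|_4^7)\quad\text{in }L^{4/3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmgeneral}(1)]
Take a locally finite cover of $M$ by relatively compact open sets $O_j$. We choose $w$ with $w\leq w_j$ on $O_j$, for a sufficiently rapidly decreasing sequence $w_j>0$.

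By the local Strichartz estimate, the norms $C_{jk}$ of $Q_+\colon L^{4/3}(O_k,\mathrm dV_g)\to L^4(O_j,\mathrm dV_g)$ are finite. Condition (A1) holds if $\sum C_{jk}(w_jw_k)^{1/4}<\infty$. It suffices to take $w_j^{1/4}\leq2^{-j}(1+\max_{k,l\leq j}C_{kl})^{-1}$.

Exhaust $M$ and $\cN$ by compact sets, indexed by $i$. On $O_j$, the inequality in (A2) holds for $Q_+-Q_-$ with a constant $C'_{ij}$ in place of $\omega_K$. This follows from energy estimates and the inequality $\|u\|_{L^\infty}^2\lesssim\|u\|_{H^1}\|u\|_{H^2}$ in three dimensions. Similarly, \eqref{localtube} holds on $O_j$ with a constant $C''_{ij}$. Require that
\[
w_j\bigl((C'_{ij})^4\operatorname{vol}(O_j)+(C''_{ij})^2\bigr)\leq2^{-j},\qquad i\leq j.
\]
Summation over $j$ gives (A2) and (A3).
\end{proof}

\subsection{Perturbations of Minkowski space}
\begin{proposition}\label{propflat}
Condition \eqref{flat} implies Assumption~\ref{ass}.
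\end{proposition}
\begin{proof}
As $a$ is bounded, it is enough to prove the estimates with $a=1$. After division by $-g^{00}$, the operator $P$ becomes $P_0+\cR$. Here $P_0=-\partial_t^2+\Delta-m^2$, and $\cR$ has order two, Schwartz coefficients, and no $\partial_t^2$ term. Write $u[t]=(u(t),\partial_tu(t))$ and $\cE^s=H^s\times H^{s-1}$. The coefficients of $\cR$ are integrable in time, so the energy method and Gronwall's inequality give
\begin{equation}\label{energy}
\sup_t\|u[t]\|_{\cE^s}\lesssim\|u[t_0]\|_{\cE^s}+\|Pu\|_{L^1H^{s-1}},\qquad s\in\R,
\end{equation}
uniformly in $t_0$. For $m=0$ the same holds with $\dot\cE^{1/2}=\dot H^{1/2}\times\dot H^{-1/2}$ and $L^1\dot H^{-1/2}$. In that case one uses the energy method at high frequencies and Duhamel's formula at low frequencies.

Let $\Omega_0$ be the conformal factor of the Penrose embedding $\R^{1+3}\subset\R\times\mathbb S^3$. Since $g-\eta$ is Schwartz, $\Omega_0^2g$ extends smoothly to the cylinder by the product metric, as in \cite{AILT}.

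\emph{Proof of (A3).} Under $g\mapsto\Omega^2g$, the affine element $\mathrm ds$ is multiplied by $\Omega^2$ and the volume by $\Omega^4$. The $L^2$ norm of $L^*1_{\cB_r}$ is therefore unchanged. Take $\Omega=1$ on a large ball and $\Omega=\Omega_0$ near infinity. By Hamilton's equations, each null geodesic is asymptotic to a null line at both ends. In the new metric it thus crosses past and future null infinity transversally at finite affine parameters. Now apply the argument for \eqref{localtube} to this compact segment.

\emph{Proof of (A1).} By duality and the Christ--Kiselev lemma, it suffices to show
\begin{equation}\label{strichartz}
\|u\|_{L^4(\R^{1+3})}\lesssim\|u[0]\|_{\cE^{1/2}}\quad\text{if }Pu=0.
\end{equation}
For $P=P_0$ this is Strichartz's estimate \cite{Strichartz}. Let $g'$ be obtained by cutting off $g-\eta$ in time, so that $g'=\eta$ near $t=0$ and $g'=g$ for $|t|\geq t_0$. For large $t_0$, the metric $\Omega_0^2g'$ is uniformly close to the product metric. Put $P'=\square_{g'}-\frac16\Scal_{g'}$, normalized like $P$. Under the Penrose transform, the $L^4$ norm is invariant and $\dot\cE^{1/2}$ becomes $H^{1/2}\times H^{-1/2}(\mathbb S^3)$. The local Strichartz estimate on the cylinder and Duhamel's formula then give
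\begin{equation}\label{massless}
\|u\|_{L^4(I\times\R^3)}+\sup_{t\in I}\|u[t]\|_{\dot\cE^{1/2}}\lesssim\|u[t_0]\|_{\dot\cE^{1/2}}+\|P'u\|_{L^1(I;\dot H^{-1/2})}
\end{equation}
for all intervals $I\ni t_0$.

Suppose $Pu=0$ and $\|u[0]\|_{\cE^{1/2}}=1$. Let $u_\lambda=\Pi_\lambda u$, $\lambda=1,2,4,\ldots$, be the spatial Littlewood--Paley pieces. For $t\geq t_0$ and $\lambda\geq2$,
\[
P'u_\lambda=m^2u_\lambda+F_\lambda,\qquad F_\lambda=[P',\Pi_\lambda]u+\Pi_\lambda(bu),
\]
with $b$ Schwartz. The commutators $[P',\sum\pm\Pi_\lambda]$ have order one and rapidly decaying symbols, uniformly in the signs. By \eqref{energy} and Minkowski's inequality, $\sum_\lambda\|F_\lambda\|_{L^1\dot H^{-1/2}}^2\lesssim1$. On $I=[t_0,t_0+\lambda^{1/2}]$ the mass term is $O(\lambda^{-1/2})$ in $L^1\dot H^{-1/2}$, and we apply \eqref{massless}. At later times $P_0u_\lambda=-\Pi_\lambda\cR u$ is $O(\lambda^{-1})$ in $L^1H^{-1/2}$, and we apply the estimate for $P_0$. The latter also handles $\lambda=1$.

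We obtain $\sum_\lambda\|u_\lambda\|^2_{L^4(t\geq t_0)}\lesssim1$, and the Littlewood--Paley inequality bounds $u$ in $L^4(t\geq t_0)$. Negative times are treated in the same way, and the local estimate covers $|t|\leq t_0$.

\emph{Proof of (A2).} Let $u=Eh$ with $h\in C_c^\infty(K)$. Then $u$ is supported in $|x'|\leq|t|+C$, and $n_s:=\|u[0]\|_{\cE^s}\lesssim\|h\|_{H^{s-1}}$ for $s=1,2$. The boosts $Z_j=t\partial_j+x'_j\partial_t$ commute with $P_0$. The operator $[\cR,Z^\alpha]$ has order $|\alpha|+1$ and Schwartz coefficients. Hence \eqref{energy} gives
\[
\|(Z^\alpha u)[t]\|_{\cE^{s-|\alpha|}}\lesssim n_s,\qquad|\alpha|\leq2.
\]
Fix $t_1$, put $\Lambda=(m^2-\Delta)^{1/2}$, and let $\tilde u=\sum_\pm e^{\pm it\Lambda}f_\pm$ be the free wave with $\tilde u[t_1]=u[t_1]$. At time $t_1$, a derivative of $u-\tilde u$ is a combination of derivatives of $u$ of no higher order, with Schwartz coefficients. So the free waves $Z^\alpha\tilde u$ obey the same bounds at time $t_1$, and therefore at time $0$. Since $Z_j$ acts on $f_\pm$ as $\pm ix'_j\Lambda$, we get, uniformly in $t_1$,
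\begin{equation}\label{weighted}
\|\la x'\ra^2f_\pm\|_{H^s}\lesssim n_s,\qquad s=1,2.
\end{equation}

Let $\cG_\lambda(t,x')$ be the kernel of $e^{it\Lambda}\chi_\lambda(|D|)$, where $\chi_\lambda$ is a dyadic cutoff equal to $1$ on the spectrum of $\Pi_\lambda$. For $t\geq1$ put
\[
r=|x'|,\qquad d=\min(\la r\ra,\la t-r\ra),\qquad\vartheta=1+t/\lambda^2.
\]
Up to a constant, $r\cG_\lambda=\int_\R e^{ir\xi+it\sqrt{m^2+\xi^2}}\,\xi\chi_\lambda(|\xi|)\dd\xi$. The derivative of $t(\sqrt{m^2+\xi^2}-|\xi|)$ is $O(t/\lambda^2)$ on the support. One integration by parts on each half-line and Plancherel's theorem give $\|\la t-r\ra\cG_\lambda\|_{L^2(\R^3)}\lesssim\lambda^{3/2}\vartheta$. As $\cG_\lambda$ is radial, its $L^2$ norm on the unit ball around $x'$ is
\[
\lesssim\frac{\lambda^{3/2}\vartheta}{\la r\ra\la t-r\ra}\lesssim\frac{\lambda^{3/2}\vartheta}{t\,d}.
\]
If $t\geq\lambda^2$, the dispersive estimate $|\cG_\lambda|\lesssim\lambda^{5/2}t^{-3/2}$ (see \cite{GV}) bounds the same norm by $\lambda^{3/2}t^{-1}\vartheta^{-1/2}$. In all cases it is $O(\lambda^{3/2}t^{-1}d^{-1/3})$.

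Split the convolution with $\Pi_\lambda f_\pm$ into unit cubes indexed by $k\in\mathbb Z^3$. We have $d(x'-k)^{-1}\lesssim\la k\ra d(x')^{-1}$ and $\sum\la k\ra^{2/3-4}<\infty$. At $t=t_1$, Cauchy--Schwarz and \eqref{weighted} now give
\[
|u(t,x')|\lesssim t^{-1}d^{-1/3}\sum_\lambda\lambda^{3/2}\min(\lambda^{-1}n_1,\lambda^{-2}n_2)\lesssim t^{-1}d^{-1/3}(n_1n_2)^{1/2}.
\]
The integral of $t^{-4}d^{-4/3}$ over $r\leq t+C$ is $O(t^{-2})$, which is integrable in $t$. The region $t\leq-1$ is similar, and Sobolev embedding handles $|t|\leq1$.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thmgeneral} implies Theorem~\ref{thmflat}]
For free or perturbed linear waves with data in $\cE^{3/2}$ we have $\cR u\in L^1H^{-1/2}$. By Duhamel's formula, \eqref{energy} and density, each $\phi\in\cE^{1/2}$ therefore determines solutions $U_\pm\phi$ of $Pf=0$ which are asymptotic, as $t\to\pm\infty$, to the free wave with data $\phi$. The maps $U_\pm$ are isomorphisms onto the space of solutions with data in $\cE^{1/2}$. By \eqref{strichartz}, this is a dense subspace of $X$. They preserve the symplectic form, because it is conserved and $g\to\eta$.

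For small $f=U_-\phi$, the dual of \eqref{strichartz} shows that $u(f)$ is asymptotic to $f$ in the past and to $f+EN(f)$ in the future. Thus $S$ is well defined, with
\[
S\phi=U_+^{-1}\bigl(f+EN(f)\bigr),\qquad S'(0)=U_+^{-1}U_-.
\]
The free symplectic product of $S\phi-S'(0)\phi$ with $\psi$ is $\cA(U_+\psi,U_-\phi)$. If $S_1=S_2$, then $T=U_{-,2}U_{-,1}^{-1}=U_{+,2}U_{+,1}^{-1}$ satisfies the hypothesis of Theorem~\ref{thmgeneral}(2). For conformal coupling, the last identity in \eqref{gauge} reads $m^2=\Omega^{-2}m^2$, so $\Omega=1$.
\end{proof}

\section{Nonlinear interactions of three waves and extension of $T$}\label{interaction}
From now on we assume the hypotheses of Theorem~\ref{thmgeneral}(2), and use the same $r_0$ for both systems. The coefficient of $\epsilon^3$ gives $\int a_1f^4\dd V_{g_1}=\int a_2(Tf)^4\dd V_{g_2}$, so $a_1$ and $a_2$ have the same sign.

Call a linear bijection $T\colon W_1\to W_2$ between subspaces of the real spaces $L^4(\mu_j)$ \emph{compatible} if
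\begin{equation}\label{compatible}
\la Tv,N_2(Tf)\ra=\la v,N_1(f)\ra
\end{equation}
for all $v\in W_1$ and all sufficiently small multiples $f$ of each element of $W_1$. The given map is compatible. By \eqref{expansion} and polarization, a compatible map satisfies
\begin{equation}\label{quartic}
\int Tf_1\,Tf_2\,Tf_3\,Tf_4\dd\mu_2=\int f_1f_2f_3f_4\dd\mu_1.
\end{equation}
In particular it is an isometry. By analyticity, \eqref{compatible} then holds for $\|f\|_4<r_0$, and it passes to the closures of $W_1,W_2$. By Zorn's lemma, we may replace $T$ by a \emph{maximal} compatible extension. Then $W_j$ is closed and contains $X_j$.

We aim to prove that $W_j$ is the whole real space $L^4(\mu_j)$. By symmetry it suffices to consider $j=1$, and we omit this index. Let $W$ be the complexification of $W_1$, and define the closed space of available sources
\[
\cH=\{h\in L^{4/3}:Gh\in W\}.
\]

Let $\nu$ be a finite measure on a parameter space. We consider three bounded measurable $L^4$-valued functions $b_1,b_2,b_3$ on that space. They also depend on a parameter $\lambda$ which tends to infinity along a sequence. We assume that, with $C$ independent of $\lambda$,
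\begin{gather}
\|b_1\|_4+\|b_2\|_4\leq C,\qquad\Bigl\|\int|b_3|^2\dd\nu\Bigr\|_2\leq C,\label{bounded}\\
\int\bigl(\|zb_1\|_2^2+\|zb_2\|_2^2\bigr)\dd\nu\to0\quad\text{for every }z\in L^4.\label{diffuse}
\end{gather}
The norm $\|b_3\|_4$ is allowed to grow with $\lambda$. Since
\begin{equation}\label{third}
\int\|zb_3\|_2^2\dd\nu\leq C\|z\|_4^2,
\end{equation}
H\"older's inequality and duality show that $h_\lambda=\int b_1b_2b_3\dd\nu$ is bounded in $L^{4/3}$. Below, $D_b$ denotes the derivative with respect to $f$ in the direction $b$.

\begin{lemma}\label{insertion}
Assume \eqref{bounded} and \eqref{diffuse}, and let $h_\lambda\to h$ weakly. For $z\in L^4$ and complex $f$ with $\|f\|_4<r_0$,
\begin{align}
\frac16\int\la z,D_{b_1}D_{b_2}D_{b_3}N(f)\ra\dd\nu&\to\la z,h+D_{Gh}N(f)\ra,\label{ins1}\\
\frac16\int\la b_3,D_{b_1}D_{b_2}N(f)\ra\dd\nu&\to\la h,f\ra+\la G^*h,N(f)\ra.\label{ins2}
\end{align}
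The left sides are bounded uniformly in $\lambda$ and $f$.
\end{lemma}
\begin{proof}
Write $u=u(f)$, $u_i=D_{b_i}u$ and $u_{ij}=D_{b_i}D_{b_j}u$. Differentiating \eqref{duhamel} gives
\[
u_i=b_i+r_i,\qquad r_i=3(1-3Gu^2)^{-1}G(u^2b_i),\qquad u_{ij}=6(1-3Gu^2)^{-1}G(uu_iu_j).
\]
With $\tilde z=(1-3G^*u^2)^{-1}z$, it also gives
\begin{equation}\label{thirdderiv}
\tfrac16\la z,D_{b_1}D_{b_2}D_{b_3}N\ra=\bigl\la\tilde z,\ u_1u_2u_3+u(u_1u_{23}+u_2u_{13}+u_3u_{12})\bigr\ra.
\end{equation}
Put $z_0=|u|+|\tilde z|$ and $\delta_i=\|z_0b_i\|_2$. H\"older's inequality and (A1) imply
\[
\|r_i\|_4+\|z_0u_i\|_2\lesssim\delta_i,\qquad\|u_1\|_4+\|u_2\|_4\lesssim1,\qquad
\|u_{12}\|_4\lesssim\delta_1,\qquad\|u_{13}\|_4+\|u_{23}\|_4\lesssim\delta_3.
\]
We have $u_1u_2u_3-b_1b_2b_3=r_1u_2u_3+b_1r_2u_3+b_1b_2r_3$. The pairings of these three terms with $\tilde z$ are bounded by
\[
\|r_1\|_4\|u_2\|_4\|z_0u_3\|_2,\qquad\|b_1\|_4\|r_2\|_4\|z_0u_3\|_2,\qquad\|z_0b_1\|_2\|b_2\|_4\|r_3\|_4.
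\]
Each remaining term of \eqref{thirdderiv} is bounded by $\|\tilde z\|_4\|z_0u_i\|_2\|u_{jk}\|_4$. So \eqref{thirdderiv} equals
\[
\la\tilde z,b_1b_2b_3\ra+O\bigl((\delta_1+\delta_2)\delta_3\bigr).
\]
The integral of the error is uniformly bounded, and it tends to zero by \eqref{diffuse} and \eqref{third}. The limit is $\la\tilde z,h\ra=\la z,(1-3u^2G)^{-1}h\ra$. This proves \eqref{ins1}, because $D_{Gh}N=(1-3u^2G)^{-1}h-h$.

Similarly,
\[
\tfrac16\la b_3,D_{b_1}D_{b_2}N\ra=\la ub_3,\,u_1u_2+\tfrac12uu_{12}\ra=\la u,b_1b_2b_3\ra+O\bigl((\delta_1+\delta_2)\delta_3\bigr).
\]
The integral tends to $\la u,h\ra$, and $u=f+GN(f)$ gives \eqref{ins2}.
\end{proof}

Nothing is known about the frequency or location of the waves $Tb_i$. However, the hypotheses of Lemma~\ref{insertion} can be read off from \eqref{quartic}, so the lemma applies on both spacetimes.

\begin{proposition}\label{extension}
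If $b_1,b_2,b_3$ take values in $W$ and satisfy \eqref{bounded} and \eqref{diffuse}, then every weak limit point $h$ of $h_\lambda$ belongs to $\cH$.
\end{proposition}
\begin{proof}
By splitting into real and imaginary parts and passing to a subsequence, we may assume that the $b_i$ are real. The functions $Tb_i$ satisfy \eqref{bounded}, by \eqref{quartic} and Fubini's theorem. They satisfy \eqref{diffuse} for $z\in X_2$, again by \eqref{quartic}. The smooth elements of $X_2$ have no common zero. Hence, for $z\in C_c(M_2)$, the function $|z|^2$ is dominated by a finite sum of their squares. This gives \eqref{diffuse} for such $z$, and then for all $z$ by density.

Pass to a further subsequence so that $\int Tb_1\,Tb_2\,Tb_3\dd\nu$ has a weak limit $h'$. Put
\[
\varphi=Gh,\qquad\psi=G^*h,\qquad\varphi'=G_2h',\qquad\psi'=G_2^*h'.
\]
By \eqref{quartic}, $\la v,h\ra=\la Tv,h'\ra$ for $v\in W_1$. We claim that for all $j\geq0$,
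\begin{equation}\label{induction}
\la v,D_\varphi^jN(f)\ra=\la Tv,D_{\varphi'}^jN_2(Tf)\ra,\qquad v,f\in W_1,\quad\|f\|_4<r_0.
\end{equation}
The case $j=0$ is \eqref{compatible}. Given the identity for $j$, apply $\frac16\int D_{b_1}D_{b_2}D_{b_3}\dd\nu$ and use \eqref{ins1} on both sides. The limit commutes with $D_\varphi^j$ and $D_{\varphi'}^j$ by Cauchy's formula and bounded convergence. The result is the identity for $j+1$.

Summing the Taylor series, we obtain for small $f\in W_1$ and small real $\epsilon$
\begin{equation}\label{shifted}
\la v,N(f+\epsilon\varphi)\ra=\la Tv,N_2(Tf+\epsilon\varphi')\ra.
\end{equation}
Take $v=b_3$, apply $D_{b_1}D_{b_2}$, and use \eqref{ins2}. The first term on the right of \eqref{ins2} is linear, and the second vanishes to third order. They must therefore agree separately, so
\begin{equation}\label{shifteddual}
\la\psi,N(f+\epsilon\varphi)\ra=\la\psi',N_2(Tf+\epsilon\varphi')\ra.
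\end{equation}

Since $\varphi-\psi=Eh\in X_1$ and $\varphi'-\psi'\in X_2$, the function $e=\varphi'-\psi'-T(\varphi-\psi)$ lies in $W_2$. The lowest order terms of \eqref{induction} with $j=1$ and of \eqref{shifteddual} give
\[
\la v^3,\varphi\ra=\la(Tv)^3,\varphi'\ra,\qquad\la v^3,\psi\ra=\la(Tv)^3,\psi'\ra,\qquad v\in W_1.
\]
Together with \eqref{quartic}, this shows that $\la(Tv)^3,e\ra=0$. Choosing $Tv=e$ yields $e=0$.

Now add \eqref{shifteddual} to \eqref{shifted} with $v=\varphi-\psi$. We find that \eqref{shifted} also holds with $(\varphi,\varphi')$ in place of $(v,Tv)$. Its cubic terms then give $\|f+\epsilon\varphi\|_4=\|Tf+\epsilon\varphi'\|_4$ for all $f\in W_1$ and $\epsilon\in\R$. Thus $f+\epsilon\varphi\mapsto Tf+\epsilon\varphi'$ is a well-defined compatible extension of $T$. By maximality, $\varphi\in W_1$.
\end{proof}

\section{Construction of interior sources using Gaussian beams}\label{beams}
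Fix a small relatively compact open set $\cU\subset\cN$, with Fermi coordinates depending smoothly on $\gamma$ in a neighborhood of $\overline\cU$. Let $\Gamma$ be the set of all pairs $(\gamma,s)$ with $\gamma\in\cU$ and $s$ in the domain of $\gamma$. A function on $M$, such as $a$ or $t$, is regarded as a function on $\Gamma$ by evaluation at $\gamma(s)$.

\subsection{Construction of the beams}
Let $Y(s)$ be the $2\times2$ matrix solution of $Y''+\kappa Y=0$ with $Y(0)=I$, $Y'(0)=iI$. The Wronskian identities $Y^TY'=(Y')^TY$ and $Y^*Y'-(Y')^*Y=2iI$ show that $Y$ is invertible, and that $H=Y'Y^{-1}$ is symmetric with
\[
H'+H^2+\kappa=0,\qquad\operatorname{Im}H=(YY^*)^{-1}.
\]
Let $\cF$ be the space of functions $F(z)=\int_0^\infty e^{i\xi z}\hat F(\xi)\dd\xi$ with $\hat F\in C_c^\infty(0,\infty)$. They decay rapidly in $\operatorname{Im}z\geq0$, and differentiation is a bijection of $\cF$. For $F\in\cF$ and $p\in\R^5$, put
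\[
\phi=v+\tfrac12Hy\cdot y,\qquad B_{F,p}=\bigl((\det Y)^{-1/2}F(\phi)\bigr)\circ\iota_p,\qquad\varpi=|\det Y|^{-1}.
\]
The function $B=B_{F,p}$ is a Gaussian beam averaged over its frequency. Direct computation gives $\square_\gamma B=0$, $\partial_vB=B_{F',p}$, and
\begin{equation}\label{size}
|B|\lesssim\varpi^{1/2},\qquad\int|B|^r\dd v\dd y=C_{F,r}\,\varpi^{r/2-1}\quad(r\geq1),
\end{equation}
with constants independent of $\gamma,s,p$.

Suppose that $B(s,v,y)$ is any smooth function which is Schwartz in $(v,y)$, locally uniformly in $(\gamma,s)$. We transfer it to $M_\tau$ by
\[
B^\lambda=\lambda^{1/2}B(s,\lambda v,\lambda^{1/2}y),
\]
multiplied by a cutoff equal to $1$ near $\gamma$. The choice of cutoff matters only up to $O(\lambda^{-\infty})$. The norms $\|B^\lambda\|_{L^4(M_\tau)}$ and $\|\lambda B^\lambda\|_{L^{4/3}(M_\tau)}$ converge to the corresponding norms of $B$ on $\{|t(\gamma(s))|<\tau\}$, for the measure $|a|\dd s\dd v\dd y$. Also $\|B^\lambda\|_{L^2(M_\tau)}=O(\lambda^{-1/2})$.

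\begin{lemma}\label{transport}
Let $B=B_{F,p}$. Suppose that $A\in C^\infty(\Gamma)$ vanishes for $t\leq1-\tau$, and that $h\in L^{4/3}$ vanishes for $t\leq-\tau$. Then
\[
\|Gh-(AB)^\lambda\|_{L^4(M_\tau)}\leq\|G\|\,\bigl\|h-\lambda(2a^{-1}\partial_sA\,\partial_vB)^\lambda\bigr\|_{L^{4/3}(M_\tau)}+O(\lambda^{-1/2}).
\]
The same holds for $G^*$ with time reversed.
\end{lemma}
\begin{proof}
We have $\square_\gamma(AB)=2\partial_sA\,\partial_vB$. Hence $P(AB)^\lambda=\lambda(2\partial_sA\,\partial_vB)^\lambda+O(\lambda^{-1/2})$ in $L^{4/3}(M_\tau)$. After a cutoff in $t>\tau$, the function $z=(AB)^\lambda$ has compact support, so $z=G(a^{-1}Pz)$. Sources in $t\geq\tau$ do not affect $M_\tau$, and (A1) finishes the proof.
\end{proof}

Choose a smooth $\chi(s)$ which passes from $0$ to $1$ in a short interval around $s=0$. Define exact solutions
\[
\beta_{F,p}=E\bigl(\lambda(2a^{-1}\chi'\partial_vB_{F,p})^\lambda\bigr)\in W.
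\]
By (A1), and by Lemma~\ref{transport} with $A=\chi$ and $A=\chi-1$,
\begin{equation}\label{exact}
\|\beta_{F,p}\|_4\lesssim1,\qquad\|\beta_{F,p}-B_{F,p}^\lambda\|_{L^4(M_\tau)}=O(\lambda^{-1/2}),
\end{equation}
uniformly in $\gamma\in\cU$. Letting $\lambda\to\infty$ and then $\tau\to\infty$, we deduce from \eqref{size} that
\begin{equation}\label{finite}
\sup_{\gamma\in\cU}\int|a|\varpi\dd s<\infty.
\end{equation}

The next lemma rests on the almost orthogonality of parabolic wave packets; cf.\ \cite{Smith}.

\begin{lemma}\label{square}
For $\beta=\beta_{F,0}$ we have $\bigl\|\int_\cU|\beta|^2\dd\gamma\bigr\|_2\lesssim\lambda^{-1}$.
\end{lemma}
\begin{proof}
We have $\beta=Eh_\gamma$ with $h_\gamma=\lambda^{3/2}A_\gamma F'(\lambda\phi_\gamma)$. Here $\phi_\gamma$ is $\phi$ in the Fermi coordinates of $\gamma$. The amplitude $A_\gamma$ is smooth, independent of $\lambda$, and supported in a small compact subset $K$ of one chart $(t,x')$. We claim that
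\begin{equation}\label{bessel}
\Bigl\|\int\zeta(\gamma)h_\gamma\dd\gamma\Bigr\|_{H^j}\lesssim\lambda^{j-1}\|\zeta\|_{L^2(\cU)},\qquad j=0,1.
\end{equation}
By (A2) and duality in $L^2(\cU)$, this gives $\int|\beta(x)|^2\dd\gamma\lesssim\lambda^{-1}\omega_K(x)^2$, which proves the lemma. A derivative of $h_\gamma$ is a sum of terms of the same form, multiplied by $1$ or $\lambda$. So it suffices to take $j=0$, and to work on a fixed time slice.

Parametrize $\gamma$ by its intersection $z$ with the slice and the direction $\theta\in\mathbb S^2$ of $\nabla_{x'}\phi_\gamma(z)$. Since $|\phi|\gtrsim|v|+|y|^2$, on the support we have
\begin{equation}\label{phase}
|\phi_\gamma|\gtrsim|\theta\cdot(x'-z)|+|x'-z|^2.
\end{equation}
For two geodesics put $d=|\theta\times\theta'|$. We show that for every $n$,
\begin{equation}\label{gram}
\Bigl|\int h_\gamma\overline{h_{\gamma'}}\dd x'\Bigr|\lesssim\lambda^3\la\lambda^{1/2}d\ra^{-n}\int\la\lambda\phi_\gamma\ra^{-n}\la\lambda\phi_{\gamma'}\ra^{-n}\dd x',
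\end{equation}
where the last integral is over the common support.

We may assume $\lambda^{1/2}d\geq1$. Where $|x'-z|\gtrsim d$, the bound follows from \eqref{phase} and the decay of $F'$. Where $|x'-z|\ll d$, choose a unit vector $e$ with $e\cdot\theta'=0$ and $e\cdot\theta=d$. There $|\partial_e\phi_\gamma|\gtrsim d$ and $|\partial_e\phi_{\gamma'}|\lesssim|\phi_{\gamma'}|^{1/2}$. Integrate by parts $n$ times with $(\lambda\partial_e\phi_\gamma)^{-1}\partial_e$, using antiderivatives of $F'$ in $\cF$. Each derivative on $h_{\gamma'}$ costs $\lambda^{1/2}$. Each derivative on the cutoff or on $(\partial_e\phi_\gamma)^{-1}$ costs $d^{-1}\leq\lambda^{1/2}$. Every step thus gains $(\lambda^{1/2}d)^{-1}$, which proves \eqref{gram}.

Integrate \eqref{gram} over $\gamma'$. By \eqref{phase}, the integrals in $z'$ and $x'$ each contribute $\lambda^{-2}$. The integral in $\theta'$ contributes $\lambda^{-1}$. The total is $O(\lambda^{-2})$, and Schur's test gives \eqref{bessel}.
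\end{proof}

\subsection{Interactions along one geodesic}
Products of beams along a common geodesic give ray transforms with weights built from Jacobi fields, as observed in \cite{FO1}. We now show that the corresponding backprojections belong to $\cH$.

For $\cB\subset\cU$, the Cauchy--Schwarz and H\"older inequalities and \eqref{finite} give
\begin{equation}\label{backproj}
\|L^*(1_\cB\varpi^{1/2})\|_{4/3}\leq\|L^*(1_\cB\varpi)\|_1^{1/2}\|L^*1_\cB\|_2^{1/2}\lesssim|\cB|^{1/2}\|L^*1_\cB\|_2^{1/2}.
\end{equation}
By (A3), this is $O(r^5)$ for $\cB=\cB_r(\gamma)$. A finite covering shows that it is finite for $\cB=\cU$.

Let $\cK$ be the space of continuous functions $k$ on $\Gamma$ such that $|k|\lesssim\varpi^{1/2}$ and $L^*(\zeta k)\in\cH$ for all $\zeta\in C_c(\cU)$. It is invariant under multiplication by bounded continuous functions of $\gamma$. By \eqref{backproj} and dominated convergence, it contains each continuous pointwise limit of a sequence in $\cK$ dominated by $C\varpi^{1/2}$. Put
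\[
k_{F,p}(\gamma,s)=B_{F,p}(s,0,0).
\]

\begin{lemma}\label{restriction}
Let $\alpha\in C^\infty(\Gamma)$ be bounded and let $B=B_{F,p}$. Suppose that for each compact $\cU'\subset\cU$ and each $\delta>0$ there are $b_{\gamma,\lambda}\in W$, measurable in $\gamma\in\cU'$ and defined for large $\lambda$, such that:
\begin{enumerate}
\item $b_{\gamma,\lambda}$ is bounded in $L^4$ uniformly in $(\gamma,\lambda)$, and tends to $0$ in $L^2_{\rm loc}$ for each $\gamma$;
\item $\limsup_{\lambda}\|b_{\gamma,\lambda}-(\alpha B)^\lambda\|_{L^4(M_\tau)}\leq\varepsilon(\gamma)$ for all $\tau$, where $\|\varepsilon\|_{L^2(\cU')}\leq\delta$.
\end{enumerate}
The bound in \textup{(1)} may depend on $\delta$. Then $\alpha k_{F,p}\in\cK$.
\end{lemma}
\begin{proof}
Fix $\zeta\in C_c(\cU)$ and $0\neq F_0\in\cF$, and put $\beta=\beta_{F_0,0}$. On $\cU'=\operatorname{supp}\zeta$ take $\nu=\mathrm d\gamma$ and
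\[
b_1=\zeta b_{\gamma,\lambda},\qquad b_2=\beta,\qquad b_3=\lambda^{1/2}\bar\beta.
\]
Condition \eqref{bounded} follows from (1), \eqref{exact} and Lemma~\ref{square}. Both $b_1$ and $b_2$ are bounded in $L^4$ and tend to zero in $L^2_{\rm loc}$, which gives \eqref{diffuse}. Proposition~\ref{extension} provides a weak limit point $h\in\cH$ of $\int b_1b_2b_3\dd\gamma$.

Test against $z\in C_c^\infty(M_\tau)$. By (2) and \eqref{third}, replacing $b_{\gamma,\lambda}$ by $(\alpha B)^\lambda$ changes the limit by at most $C\delta\|z\|_4$, with $C$ independent of $\delta$ and $\tau$. By \eqref{exact} and \eqref{third}, we may next replace $\beta$ by $B_{F_0,0}^\lambda$ in $b_2$. We may then do so in $b_3$, since $\|zB^\lambda_{F_0,0}\|_2=O(\lambda^{-1/2})$. In rescaled coordinates, the remaining integral converges to $\la z,L^*(\zeta k)\ra$, where
\[
k(\gamma,s)=\alpha\int B\,|B_{F_0,0}|^2\dd v\dd y.
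\]
Hence $\|h-L^*(\zeta k)\|_{4/3}\leq C\delta$. Since $\cH$ is closed, $k\in\cK$.

Finally, replace $F_0$ by $RF_0(R\,\cdot)$ and let $R\to\infty$. By \eqref{size}, the measure $|B_{F_0,0}|^2\dd v\dd y$ has a positive mass independent of $R,\gamma,s$. It concentrates at the origin. So $k$ converges to a positive multiple of $\alpha k_{F,p}$, and is dominated by $C\varpi^{1/2}$.
\end{proof}

\subsection{Iteration}
Let $\cC$ be the space of bounded $\alpha\in C^\infty(\Gamma)$ such that $\alpha k_{F,p}\in\cK$ for all $F$ and $p$. Lemma~\ref{restriction} with $b_{\gamma,\lambda}=\beta_{F,p}$ shows that $1\in\cC$. The sources obtained in this way extend along entire geodesics. To localize them, we use them to drive new beams whose amplitudes vary along $\gamma$.

Fix $n\in C_c^\infty(\R^5)$ with $n\geq0$ and $n(0)>0$. For fixed $(\gamma,s)$, let $\rho(s,v,y)\dd v\dd y$ be the image of $n(p)\dd p$ under $p\mapsto\ell_p(s)$. This map is a submersion, so $\rho$ is smooth, and $\varrho(\gamma,s):=\rho(s,0,0)$ is positive. The linear map
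\[
(J_0,J_1)\mapsto J(s)=(\operatorname{Re}Y)J_0+(\operatorname{Im}Y)J_1
\]
has Gram matrix $\operatorname{Re}(YY^*)=YY^*$. The coarea formula therefore gives
\begin{equation}\label{rho}
0\leq\rho\lesssim\varpi.
\end{equation}

\begin{proposition}\label{antiderivative}
For each $\alpha\in\cC$ there is $\tilde\alpha\in\cC$ with $\partial_s\tilde\alpha=\frac12a\varrho\,\alpha$.
\end{proposition}
\begin{proof}
Choose a partition of unity $1=\chi_+(t)+\chi_-(t)$ with $\chi_\pm=0$ for $\pm t\leq-1$. Put
\[
\tilde\alpha=A_++A_-,\qquad A_+=\frac12\int_{s'<s}\chi_+a\varrho\alpha\dd s',\qquad A_-=-\frac12\int_{s'>s}\chi_-a\varrho\alpha\dd s'.
\]
This function is smooth, and it is bounded by \eqref{finite} and \eqref{rho}. We verify the hypotheses of Lemma~\ref{restriction} for $\tilde\alpha$ and $B=B_{F,p}$.

For $R\geq1$ put $n_R(c,J_0,J_1)=R^{-2}n(c/R^2,J_0/R,J_1/R)$. The associated density is $\rho_R=\rho(s,v/R^2,y/R)$. Fix $R$. For $\gamma\in\cU'$ and large $\lambda$, define $h=h_{\gamma,\lambda}$ by
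\begin{equation}\label{source}
\int zh\dd V_g=\lambda^{-1/2}\iint n_R(p')\,(\alpha k_{F',pp'})(\gamma_{\lambda,p'},s)\,z(\gamma_{\lambda,p'}(s))\dd s\dd p'.
\end{equation}
Change variables to $\gamma'=\gamma_{\lambda,p'}$, for which $\mathrm d\gamma'$ is comparable to $\lambda^{-3}\mathrm dp'$. Then
\[
h=L^*\bigl(\zeta\,\alpha\,k_{F',p(\gamma')}\bigr),
\]
where $p(\gamma')$ is continuous, $|\zeta|\lesssim\lambda^{5/2}$, and $\zeta$ is continuous and supported in $\cB_r(\gamma)$ with $r=C_R\lambda^{-1/2}$. Approximate $p(\gamma')$ by constants, using a partition of unity. Since $\alpha\in\cC$, dominated convergence gives $h\in\cH$. By \eqref{backproj},
\[
\|h\|_{4/3}\lesssim\lambda^{5/2}r^5\lesssim_R1.
\]

The restriction of $\partial_vB$ to $\ell_{p'}$ is $k_{F',pp'}$. By \eqref{geoconv}, the measures in \eqref{source} are pushed forward by maps which converge smoothly to the submersion $(p',s)\mapsto\ell_{p'}(s)$. In rescaled coordinates on $M_\tau$, the functions $\lambda^{-3/2}h$ therefore have uniformly bounded supports and converge uniformly to $\alpha\rho_R\,\partial_vB$. Consequently
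\begin{equation}\label{sourcelimit}
\limsup_{\lambda\to\infty}\|h-\lambda(\alpha\varrho\,\partial_vB)^\lambda\|_{L^{4/3}(M_\tau)}\leq\varepsilon_R(\gamma):=\|\alpha(\rho_R-\varrho)\partial_vB\|_{L^{4/3}(|a|\dd s\dd v\dd y)}.
\end{equation}
By \eqref{rho}, the function in the last norm is dominated by $C\varpi|\partial_vB|$. By \eqref{size},
\[
\int(\varpi|\partial_vB|)^{4/3}|a|\dd s\dd v\dd y=C\int|a|\varpi\dd s.
\]
In view of \eqref{finite}, $\varepsilon_R$ is uniformly bounded and tends to $0$ pointwise as $R\to\infty$. It thus tends to $0$ in $L^2(\cU')$.

Now set
\[
b_{\gamma,\lambda}=G(\chi_+h)+G^*(\chi_-h)=Gh-E(\chi_-h)\in W.
\]
For fixed $R$ this family is bounded in $L^4$. It is weakly continuous in $\gamma$, hence measurable. On $M_\tau$ the source has size $O(\lambda^{3/2})$ on a set of volume $O(\lambda^{-2})$, so it tends to zero in $L^{6/5}(M_\tau)$. Since $L^{6/5}\subset H^{-1}$ in three dimensions, the energy estimate gives $b_{\gamma,\lambda}\to0$ in $L^2_{\rm loc}$. Finally, Lemma~\ref{transport} with $A=A_\pm$ and \eqref{sourcelimit} give condition (2) of Lemma~\ref{restriction}, with $\varepsilon=2\|G\|\varepsilon_R$.
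\end{proof}

\begin{proposition}\label{everything}
The maximal extension $T$ is an isometry of the real space $L^4(\mu_1)$ onto the real space $L^4(\mu_2)$, and
\begin{equation}\label{intertwine}
TG_1f^3=G_2(Tf)^3,\qquad f\in L^4(\mu_1).
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{antiderivative} to $\alpha=1$. We obtain $\sigma\in\cC$ which is strictly monotone in $s$, because $a$ has no zeros. If $\sigma^j\in\cC$, the proposition gives an element of $\cC$ which differs from $\sigma^{j+1}/(j+1)$ by a bounded smooth function of $\gamma$. Such functions belong to $\cC$. Hence all powers of $\sigma$ belong to $\cC$.

The map $(\gamma,s)\mapsto(\gamma,\sigma)$ identifies $\Gamma$ with an open subset of $\cU\times[-C,C]$. By the Stone--Weierstrass theorem, every function in $C_c(\Gamma)$ is a uniform limit of polynomials in $\sigma$ whose coefficients are bounded continuous functions of $\gamma$. If $F(0)=1$, then $k_{F,0}=(\det Y)^{-1/2}$ has no zeros. It follows that $C_c(\Gamma)\subset\cK$.

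In particular, $z\,L^*\zeta\in\cH$ for all $z\in C_c(M)$ and $\zeta\in C_c(\cU)$. Near any given point, $L^*\zeta$ is positive for a suitable choice of $\cU$ and $\zeta$. So $C_c(M)\subset\cH$. Every $z\in C_c^\infty(M)$ equals $G(a^{-1}Pz)$, and therefore lies in $W$. This proves that $W_1=L^4(\mu_1)$. The same argument for $T^{-1}$ gives $W_2=L^4(\mu_2)$.

The fifth order terms of \eqref{compatible}, together with \eqref{quartic}, give
\[
\bigl\la Tv,\ (Tf)^2\bigl(TG_1f^3-G_2(Tf)^3\bigr)\bigr\ra=0\quad\text{for all }v,f.
\]
This proves \eqref{intertwine} when $Tf\neq0$ almost everywhere. Such $f$ are dense.
\end{proof}

\section{Recovery of the metric and the coefficients}\label{recovery}
We use the Banach--Lamperti theorem \cite{Lamperti}. A surjective linear isometry between $L^p$ spaces of $\sigma$-finite measures, $1\leq p<\infty$, $p\neq2$, has the form
\[
Tf=c\,\Theta f.
\]
Here $\Theta$ is an isomorphism of the measurable sets modulo null sets, acting on functions by $\Theta1_A=1_{\Theta A}$, and $c\neq0$ almost everywhere. We must show that $\Theta$ comes from a diffeomorphism.

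Call a measurable set $A$ \emph{invariant} if $Gh$ vanishes almost everywhere outside $A$ whenever $h$ does. By \eqref{intertwine}, $A$ is invariant if and only if $\Theta A$ is. A \emph{future set} is a set $U$ which equals its chronological future $I^+(U)$. It is open, and its boundary is a Lipschitz hypersurface, so it has measure zero.

\begin{lemma}\label{future}
A measurable set is invariant if and only if it agrees almost everywhere with a future set.
\end{lemma}
\begin{proof}
Future sets are invariant by finite speed of propagation. Conversely, let $A$ be invariant. Near the diagonal, the kernel of $Q_+$ has the Hadamard form \cite[Chapter~4]{Friedlander}: it is a nowhere vanishing multiple of the delta measure on the future light cone, plus a bounded function. Its total variation has absolutely continuous marginals, so the kernel can be tested on products of bounded measurable functions.

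By invariance, this measure vanishes on pairs with source point in $A$ and observation point outside $A$. So does its singular part. Thus $1_A(\exp_x\xi)\geq1_A(x)$ for almost all $x$ and almost all small future null vectors $\xi$.

In a local orthonormal frame $(e_0,\ldots,e_3)$, write $\xi=\epsilon Z_\theta$ with $Z_\theta=e_0+\sum\theta^ie_i$ and $\theta\in\mathbb S^2$. Take difference quotients as $\epsilon\to0$. We get $Z_\theta1_A\geq0$ in distributions for almost all $\theta$, and then for all $\theta$ by continuity. A future timelike vector field is locally a combination of finitely many $Z_\theta$ with smooth positive coefficients. So $1_A$ is nondecreasing, almost everywhere, under the flow of any such field.

Let $D$ be the set of Lebesgue density points of $A$. If $x\in D$ and $x'\in I^+(x)$, a flow of this kind carries $x$ to $x'$. Diffeomorphisms preserve density points, so $x'\in D$. Hence $I^+(D)\subset D\subset\overline{I^+(D)}$, and $A=I^+(D)$ almost everywhere.
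\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgeneral}(2)]
If two future sets satisfy $U\subset U'$ almost everywhere, then $U\subset U'$. Indeed, for $x\in U$ the nonempty open set $U\cap I^-(x)$ meets $U'$. By Lemma~\ref{future}, $\Theta$ therefore induces an isomorphism between the future sets of $M_1$ and of $M_2$, ordered by inclusion. In particular it preserves arbitrary unions.

We recover points from this order; for related arguments see \cite{MP,Braun}. Write $U\Subset U'$ if every increasing sequence of future sets whose union contains $U'$ has a member containing $U$. Then
\begin{equation}\label{below}
I^+(x)\Subset U'\iff x\in U'.
\end{equation}
The implication from right to left is clear. For the converse, write $U'=\bigcup_i I^+(x_i)$ with a sequence $x_i\in U'$. If finitely many of these sets cover $I^+(x)$, then $x\in\overline{I^+(x_i)}=J^+(x_i)\subset U'$ for some $i$.

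By a theorem of Geroch, Kronheimer and Penrose \cite{GKP}, the nonempty future sets which are not unions of two proper future subsets are exactly the futures of timelike curves. If the curve has a past endpoint $x$, its future is $I^+(x)$. Otherwise $t$ is unbounded below on the curve, and the sets $\{t>-j\}$ show that its future is not $\Subset M$. Thus the sets $I^+(x)$ are characterized by the order alone.

Consequently there is a bijection $\Phi\colon M_1\to M_2$ with $\Theta I^+(x)=I^+(\Phi x)$. By \eqref{below}, $\Theta U=\Phi(U)$ for all future sets $U$. In particular, $\Phi$ and $\Phi^{-1}$ preserve the chronological relation. A bijection with this property between strongly causal four-dimensional spacetimes is a smooth conformal diffeomorphism, by Hawking--King--McCarthy \cite{HKM} and Malament \cite{Malament}. So $\Phi^*g_2=\Omega^2g_1$.

The sets $I^+(x)\setminus\{t>\tau\}$ contain a neighborhood basis of each point. Hence future sets generate the Borel $\sigma$-algebra, and $\Theta$ is induced by $\Phi$ on all measurable sets.

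Identify $M_2$ with $M_1$ by $\Phi$, so that $Tf=cf$. Since $T$ is an isometry,
\begin{equation}\label{weight}
a_2c^4\Omega^4=a_1.
\end{equation}
Thus $|c|$ is smooth and positive. For real $z\in C_c^\infty$, apply \eqref{intertwine} with $f^3=a_1^{-1}P_1z$. This gives
\[
cz=G_2(c^3a_1^{-1}P_1z).
\]
The source is bounded and compactly supported, so $cz\in H^1_{\rm loc}$. Therefore $c/|c|\in H^1_{\rm loc}$. This function takes only the values $\pm1$, so it is constant. Hence $c$ is smooth, and
\[
P_2(cz)=(a_2/a_1)\,c^3P_1z.
\]
Comparing principal symbols gives $a_2c^2\Omega^2=a_1$. With \eqref{weight}, we obtain $c=\pm\Omega^{-1}$ and $a_2=a_1$. Finally, $P_2(\Omega^{-1}z)=\Omega^{-3}P_1z$. By the conformal covariance of $\square_g-\frac16\Scal_g$, this is the last identity in \eqref{gauge}.
\end{proof}

\section{Discussion}\label{discussion}
The third order linearization alone does not give the conclusion of Theorem~\ref{thmgeneral}. On Minkowski space with $m>0$ and constant $a$, multiply the positive and negative frequency parts of a solution by $e^{i\theta}$ and $e^{-i\theta}$. This preserves \eqref{quartic}, because one particle cannot decay into three, but in general it is not a weighted composition operator. For the conformal wave operator on $\R\times\mathbb S^3$, all linear solutions are periodic in time, so \eqref{quartic} sees only a periodization of $a$. The iteration in Proposition~\ref{antiderivative} separates the different periods.

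The proof relies on the dimension and the degree in two ways. The first nonzero term of the amplitude is a power of a norm, and the $L^{4/3}\to L^4$ estimate has the scaling of the Penrose limit. We also need the amplitude on all linear states. For a black hole exterior this includes states entering and leaving through the horizons. Thus Theorem~\ref{thmgeneral} does not contain the results of \cite{AILT,HSUZ}, which allow other nonlinearities and, in \cite{AILT}, data at only one end.

On a general spacetime, the decay required of $a$ depends on $g$ and $q$. We have treated constant coupling only under \eqref{flat}. To obtain it for another class, such as metrics with a Schwarzschild tail, it is enough to verify Assumption~\ref{ass} for that class.

\begin{thebibliography}{99}
\bibitem{AS} A.~Agrachev and A.~Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005).
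\bibitem{AILT} S.~Alexakis, H.~Isozaki, M.~Lassas and T.~Tyni, Inverse scattering problems for non-linear wave equations on Lorentzian manifolds, arXiv:2411.09354.
\bibitem{Arendt} W.~Arendt, Does diffusion determine the body?, \emph{J. Reine Angew. Math.} 550 (2002).
\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, EMS, 2007.
\bibitem{BS} A.~Bernal and M.~S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, \emph{Comm. Math. Phys.} 257 (2005).
\bibitem{BFW} M.~Blau, D.~Frank and S.~Weiss, Fermi coordinates and Penrose limits, \emph{Classical Quantum Gravity} 23 (2006).
\bibitem{Braun} M.~Braun, Spacetime reconstruction by order and number, arXiv:2507.01907.
\bibitem{CK} M.~Christ and A.~Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001).
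\bibitem{FLO} A.~Feizmohammadi, M.~Lassas and L.~Oksanen, Inverse problems for non-linear hyperbolic equations with disjoint sources and receivers, arXiv:2006.12158.
\bibitem{FO1} A.~Feizmohammadi and L.~Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, \emph{J. Differential Equations} 269 (2020).
\bibitem{FO2} A.~Feizmohammadi and L.~Oksanen, Recovery of zeroth order coefficients in non-linear wave equations, arXiv:1903.12636.
\bibitem{Friedlander} F.~G.~Friedlander, \emph{The wave equation on a curved space-time}, Cambridge University Press, 1975.
\bibitem{GKP} R.~Geroch, E.~Kronheimer and R.~Penrose, Ideal points in space-time, \emph{Proc. Roy. Soc. London A} 327 (1972).
\bibitem{GV} J.~Ginibre and G.~Velo, Time decay of finite energy solutions of the non linear Klein--Gordon and Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 43 (1985).
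\bibitem{HKM} S.~Hawking, A.~King and P.~McCarthy, A new topology for curved space-time which incorporates the causal, differential, and conformal structures, \emph{J. Math. Phys.} 17 (1976).
\bibitem{HSUZ} P.~Hintz, A.~S\'a Barreto, G.~Uhlmann and Y.~Zhang, Inverse nonlinear scattering by a metric, arXiv:2411.09671.
\bibitem{HUZ} P.~Hintz, G.~Uhlmann and J.~Zhai, An inverse boundary value problem for a semilinear wave equation on Lorentzian manifolds, arXiv:2005.10447.
\bibitem{Kapitanski} L.~Kapitanski, Some generalizations of the Strichartz--Brenner inequality, \emph{Leningrad Math. J.} 1 (1990).
\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018).
\bibitem{Lamperti} J.~Lamperti, On the isometries of certain function-spaces, \emph{Pacific J. Math.} 8 (1958).
\bibitem{LUW} M.~Lassas, G.~Uhlmann and Y.~Wang, Inverse problems for semilinear wave equations on Lorentzian manifolds, \emph{Comm. Math. Phys.} 360 (2018).
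\bibitem{Malament} D.~Malament, The class of continuous timelike curves determines the topology of spacetime, \emph{J. Math. Phys.} 18 (1977).
\bibitem{MP} K.~Martin and P.~Panangaden, A domain of spacetime intervals in general relativity, \emph{Comm. Math. Phys.} 267 (2006).
\bibitem{Molodyk} M.~Molodyk, Classical and quantum scattering of massive Klein--Gordon fields in asymptotically flat spacetimes, arXiv:2610.17819.
\bibitem{MS} C.~Morawetz and W.~Strauss, On a nonlinear scattering operator, \emph{Comm. Pure Appl. Math.} 26 (1973).
\bibitem{Penrose} R.~Penrose, Any space-time has a plane wave as a limit, in \emph{Differential geometry and relativity}, Reidel, 1976.
\bibitem{SUW} A.~S\'a Barreto, G.~Uhlmann and Y.~Wang, Inverse scattering for critical semilinear wave equations, \emph{Pure Appl. Anal.} 4 (2022).
\bibitem{Sasaki} H.~Sasaki, On inverse scattering for the two-dimensional nonlinear Klein--Gordon equation, arXiv:2406.06362.
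\bibitem{Smith} H.~Smith, A parametrix construction for wave equations with $C^{1,1}$ coefficients, \emph{Ann. Inst. Fourier} 48 (1998).
\bibitem{Strichartz} R.~Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977).
\bibitem{Tataru} D.~Tataru, Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients II, \emph{Amer. J. Math.} 123 (2001).
\bibitem{Weder} R.~Weder, Multidimensional inverse scattering for the nonlinear Klein--Gordon equation with a potential, \emph{J. Differential Equations} 184 (2002).
\end{thebibliography}
\end{document}
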